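\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\ke}{\kappa\epsilon}
\newcommand{\ak}{\alpha\kappa}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\SO}{\mathcal O}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip}
\newcommand{\no}[1]{\par\medskip(#1)\ }
\newcommand{\Th}{{\bf Theorem. }}
\newcommand{\Lem}{{\bf Lemma. }}
\newcommand{\Prf}{\par\smallskip{\it Proof. }}
\title{On the Kodaira spectrum of smooth polarized threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\head{Introduction}

In this paper we determine all the negative numbers which occur as Kodaira energies of smooth polarized threefolds.

Let $L$ be an ample line bundle on a smooth complex projective variety $M$ with canonical bundle $K$. The Kodaira energy of $(M,L)$ is
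$$\ke(M,L)=-\inf\{t\in\BQ\mid \kappa(K+tL)\ge0\}.$$
Fujita [{\bf F1}] classified the threefolds with $\ke<-1/2$ and found thirteen values. In [{\bf F2}] he proved that the negative values in dimension three are rational, and that only finitely many lie below any given negative number. Di Cerbo [{\bf D}] proved this finiteness in every dimension (see also [{\bf HL}]). The method of [{\bf F2}], combined with the work of Suzuki [{\bf Su}] and Prokhorov [{\bf P1}] on Fano indices, restricts the numerators in dimension three to $1,\dots,9,11,13,17,19$. For a variant concerning lattice polytopes, the numerators were found by Garz\'on Mora and Haase [{\bf GH}]. As far as we know, the denominators have not been determined beyond the range of [{\bf F1}]. Our purpose is to prove the following

\medskip
\Th {\sl Let $q$ and $m$ be coprime positive integers. Then $-q/m$ is the Kodaira energy of a smooth polarized threefold if and only if either $q\le4$, or $q$ appears in the table below and
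$$m=qk+r_q\,j\qquad\text{for some integers }k\ge k_q,\ j\ge0.$$}
$$
\begin{array}{l|ccccccccc}
q&5&6&7&8&9&11&13&17&19\\ \hline
r_q&2&5&3&5&5&5&5&7&7\\
k_q&1&11&3&10&11&11&11&17&16\\ \hline
\text{least $m$ which occurs}&7&71&24&85&104&126&148&296&311\\
\text{greatest $m$ which does not}&8&85&32&107&130&160&190&384&411
\end{array}
$$

We do not describe the individual contractions and flips of the adjoint reduction. Instead, we attach to each quotient singularity appearing on the way the Newton polyhedron of the transform of $L$. The smoothness of $M$ imposes strong conditions on this polyhedron, even when $M$ is not toric (\S2). In \S3 we solve the resulting problems on lattice points. This bounds the singularities of the reduction in terms of $\ke$ (\S4), and the extremal polyhedra yield examples (\S5).

We also extend the classification of the reductions from $\ke<-1/2$ to the range $-1/2<\ke<-1/3$, and determine the $\BQ$-codegrees of smooth lattice $3$-polytopes. These results are collected in (5.$\infty$). We do not classify the reductions for all values of $\ke$; that would include the classification of all terminal Fano threefolds.

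\head{\S1. Preliminaries}

\no{1.1} We use the following facts on a terminal threefold point $P$ of index $r$ (see [{\bf M}], [{\bf R}; \S6], [{\bf K1}; \S5]). Its index one cover is smooth or an isolated hypersurface singularity. Its local fundamental group has order $r$, and every $\BQ$-Cartier Weil divisor is linearly equivalent near $P$ to a multiple of the canonical divisor.

If $r>1$ and the cover is smooth, then $P$ is a quotient singularity $\frac1r(1,a,b)$, where $a,b$ are coprime and $a+b=r$. We call it a {\it point of type $(a,b)$}.

If $r\ge3$ and the cover is singular, then $P$ is analytically the quotient of a singular hypersurface $\{\varphi(x,y,z,u)=0\}$ by one of the following actions, which are free on the hypersurface outside the origin.

1) $\frac1r(a,-a,1,0)$ with $0<a<r$, and $\varphi=xy+g(z^r,u)$, $g\ne0$.

2) $\frac13(2,1,1,0)$, and $\varphi=u^2+x^3+c(y,z)+xg(y,z)+h(y,z)$, where $c$ is a cubic form and $g,h$ have orders at least $4,6$ respectively.

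3) $\frac14(1,3,1,2)$, and $\varphi=x^2+y^2+g(z,u)$, where $g\neq0$ has character $2$.

\no{1.2} Let $A$ be a $\BQ$-Cartier Weil divisor on a projective terminal threefold $X$. By Reid's Riemann--Roch formula [{\bf R}; \S10], $\chi(X,jA)$ is the sum of a polynomial in $j$ of degree $\le3$ and of local terms $c_Q(jA)$. Here $Q$ runs over a collection of quotient points, the basket of $X$. A point of index $r\ne1,4$ contributes copies of a single quotient point of index $r$, and it contributes only one copy if and only if it is itself a quotient point. For $Q=\frac1r(1,-1,s)$ and $D\sim iK$ near $Q$, $0\le i<r$, we have
$$c_Q(D)=-i\,\frac{r^2-1}{12r}+\sum_{l=1}^{i-1}\frac{\overline{sl}\,(r-\overline{sl})}{2r}.$$
Here and below the bar denotes the least non-negative residue modulo $r$. We need the following values, listed by type for $i=0,\dots,r-1$:
$$
\begin{array}{llll}
(1,1):&0,-\frac18;&\qquad(1,4):&0,-\frac25,-\frac25,-\frac15,0;\\[3pt]
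(1,2):&0,-\frac29,-\frac19;&\qquad(2,3):&0,-\frac25,-\frac15,-\frac15,-\frac15.
\end{array}
$$

\no{1.3} Consider the following terminal Fano threefolds $X_q$. The subscript of a variable is its degree, and $-K_{X_q}=\SO(q)$.
$$
\begin{array}{c|l|l}
q&X_q&\text{types of the singular points}\\ \hline
5&\BP(1,1,1,2)&(1,1)\\
6&\{x_1x_5+x_1'^{\,6}+x_2^3+x_3^2=0\}\subset\BP(1,1,2,3,5)&(2,3)\\
7&\BP(1,1,2,3)&(1,1),(1,2)\\
8&\{x_1x_5+x_2^3+x_3x_3'=0\}\subset\BP(1,2,3,3,5)&(1,2),(1,2),(1,4)\\
9&\{x_1x_5+x_2x_4+x_3^2=0\}\subset\BP(1,2,3,4,5)&(1,1),(1,3),(2,3)\\
11&\BP(1,2,3,5)&(1,1),(1,2),(2,3)\\
13&\BP(1,3,4,5)&(1,2),(1,3),(2,3)\\
17&\BP(2,3,5,7)&(1,1),(1,2),(1,4),(3,4)\\
19&\BP(3,4,5,7)&(1,2),(1,3),(2,3),(2,5)
\end{array}
$$
The last point in each row will be denoted by $P_q$. Its index is $r_q$.

A {\it $\BQ$-Fano threefold} is a $\BQ$-factorial terminal Fano threefold of Picard number one. Its {\it Fano index} is the largest integer $q$ such that $-K\equiv qA$ for a Weil divisor $A$.

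\smallskip
\Th ([{\bf Su}], [{\bf P1}; Th.\ 1.4, Prop.\ 3.6], [{\bf P2}; Th.\ 1.3(i)].) {\sl The Fano index $q$ of a $\BQ$-Fano threefold $X$ is one of $1,\dots,9,11,13,17,19$. If $q=17$ or $19$, then $X\simeq X_q$. If $q=9,11$ or $13$, then either $X\simeq X_q$ or $X$ has a point of index $7$. If $q\ge9$, the Weil divisor class group of $X$ is $\BZ$.}

\no{1.4} Let $(M,L)$ be a smooth polarized threefold with $t:=-\ke(M,L)>0$. We regard $L$ as a divisor. Run the Minimal Model Program with scaling of $L$ (cf. [{\bf F2}; \S2]):
$$M=M_0\dashrightarrow M_1\dashrightarrow\cdots\dashrightarrow M_n\longrightarrow Z.$$
Each $M_i$ is $\BQ$-factorial and terminal, and the last map is an extremal contraction with $\dim Z<3$. Let $K_i$, $L_i$ be the transforms of $K$, $L$. There are rational numbers $t_0\ge\dots\ge t_n=t$ such that $K_i+t_iL_i$ is nef and is trivial on the $K_i$-negative ray contracted on $M_i$.

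Write $t=q/m$ in lowest terms. If $\dim Z>0$, a general fiber is $\BP^1$ or a smooth Del Pezzo surface, and lies in the smooth locus. It contains a curve $C$ with $0<-K_nC\le3$. Since $-mK_nC=qL_nC$, we get $q\le3$. If $\dim Z=0$, then $M_n$ is a $\BQ$-Fano threefold. Choose integers $u,v$ with $um+vq=1$ and put $A=uL_n-vK_n$. Then $-K_n\equiv qA$ and $L_n\equiv mA$, so $q$ divides the Fano index. By (1.3) we conclude:

{\sl If $q\ge5$, then $M_n$ is a $\BQ$-Fano threefold of Fano index exactly $q$.}

\no{1.5} Let $f:W\to M$ and $g:W\to M_i$ be a common resolution, and define $\mu(E)$ by $g^*L_i=f^*L+\sum\mu(E)E$. No step of the program is positive for $K+tL$. Hence $f^*(K+tL)-g^*(K_i+tL_i)$ is effective by the negativity lemma. In terms of discrepancies,
$$a(E,M)\le a(E,M_i)-t\mu(E).$$
We say that $E$ {\it lies on $M$} if its center on $M$ is a divisor. Since $M$ is smooth, $a(E,M)=0$ in this case and $a(E,M)\ge1$ otherwise. Thus:

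1) {\sl $t\mu(E)\le a(E,M_i)$ for every $E$.}

2) {\sl If $a(E,M_i)-t\mu(E)<1$, then $E$ lies on $M$.}

\noindent Note also that every prime divisor of $M_i$ lies on $M$.

\head{\S2. Newton polyhedra}

\no{2.1} Fix coprime positive integers $a,b$ and put $r=a+b$. On $\BR^3$, with coordinates $(\alpha,\beta,\gamma)$ and lattice $\BZ^3$, define linear forms
$$p_x=b\alpha+a\beta-r\gamma,\qquad p_y=-\beta,\qquad p_z=-\alpha,$$
$$p_j=\lfloor jb/r\rfloor\alpha+\lfloor ja/r\rfloor\beta-j\gamma\qquad(j>0,\ r\nmid j).$$
We have $p_1=-\gamma$, $p_{r+1}=p_x+p_1$, and $rp_j=jp_x+\overline{ja}\,p_y+\overline{jb}\,p_z$.

Let $\Pi$ be a convex polyhedron with integral vertices on which $p_x,p_y,p_z$ are bounded above. For each label $i$, let $d_i$ be the maximum of $p_i$ on $\Pi$, and let $F_i$ be the face where it is attained. The $d_i$ are integers, and $F_j$ is bounded if $j$ is a number.

\smallskip
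{\it Definition.} $\Pi$ is {\it admissible of type $(a,b)$ and weight $k$} if $d_x=k$, $d_y=d_z=d_1=0$, and the following holds for $I=\{x,y,z,1,\dots,r-1\}$.

\smallskip
$(*)$ {\sl Suppose that $J\subset I$ contains a number and that $F_J=\bigcap_{i\in J}F_i$ is not empty. Then the forms $p_i$, $i\in J$, are part of a basis of the dual lattice, and $\dim F_J=3-\#J$.}

\smallskip\noindent
It is {\it strongly admissible} if, in addition, either $d_{r+1}=k$ or $(*)$ holds for $I\cup\{r+1\}$.

\no{2.2} \Th {\sl Let $P$ be a point of type $(a,b)$ on some $M_i$ in {\rm(1.4)}. Then there is an admissible polyhedron of type $(a,b)$ whose weight $k$ satisfies $tk\le1$ and $L_i\sim-kK_i$ near $P$. It is strongly admissible if $t(k+r)>1$.}

\Prf (a) On the index one cover of a small Zariski neighborhood $U$ of $P$, take semi-invariant parameters $x,y,z$ with characters $1,a,b$. We may assume that they define an \'etale map from $U$ to the toric variety $\BC^3/\frac1r(1,a,b)$, with $P$ the only point over the origin. So toric modifications can be pulled back to $U$.

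Put $N=\BZ^3+\BZ\cdot\frac1r(1,a,b)$. A primitive vector $v\in N$ with positive entries gives a prime divisor $E_v$ over $P$, whose discrepancy is the sum of the entries minus one. In particular $v_j=\frac1r(j,\overline{ja},\overline{jb})$ gives a divisor $E_j$ of discrepancy $j/r$. (The divisors $E_1,\dots,E_{r-1}$ are those of the economic resolution, cf. [{\bf R}; \S5].) The unit vectors $v_x,v_y,v_z$ give the coordinate divisors $E_x,E_y,E_z$ through $P$, and $E_x\sim-K_i$ near $P$.

(b) Let $h$ be a semi-invariant rational function defining the pull-back of $L_i$ to the cover. Take $\ell$ such that $\ell L$ is very ample. For $s\in H^0(M,\ell L)\subset\BC(M)$, the function $sh^\ell$ is regular on the cover, so it has an expansion in $x,y,z$. Define $\Pi$ by letting $\ell\Pi$ be the convex hull of all exponents occurring in these series, plus $\BR_{\ge0}^3$. Since $|\ell L|$ has no base point,
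$$\mu(E_v)=\min_{\xi\in\Pi}\langle v,\xi\rangle\ \ge0.$$
The same holds for the unit vectors, where $\mu=0$.

Let $c$ be the character of $h$. Then $h/x^c\in\BC(M)$, so $\mu(E_v)\equiv\langle v,(c,0,0)\rangle$ modulo $\BZ$. Hence $k:=r\mu(E_1)$ is an integer congruent to $c$ modulo $r$, and $L_i\sim-kK_i$ near $P$. By (1.5;1) we have $tk\le1$. (This is the estimate of [{\bf P1}; Lemma 4.2].)

If $\xi$ is a vertex of $\Pi$, then $\langle v,\xi-(k,0,0)\rangle\in\BZ$ for all $v\in N$ in an open cone, hence for all $v\in N$. Therefore
$$\xi=(k-b\alpha-a\beta+r\gamma,\ \beta,\ \alpha)\qquad\text{with }(\alpha,\beta,\gamma)\in\BZ^3.$$
We use $(\alpha,\beta,\gamma)$ as coordinates on the space of exponents. The functions $\langle v_x,\cdot\rangle$, $\langle v_y,\cdot\rangle$, $\langle v_z,\cdot\rangle$, $\langle v_j,\cdot\rangle$ become $k-p_x$, $-p_y$, $-p_z$, $jk/r-p_j$, and $N$ becomes the dual lattice. Thus $d_x=k$, $d_y=d_z=d_1=0$, and
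$$\mu(E_j)=jk/r-d_j.$$

(c) By (1.5;2), the divisors $E_j$ with $j\in I$ lie on $M$. If $d_{r+1}<k$, then $\mu(E_{r+1})\ge(k+r)/r$. If moreover $t(k+r)>1$, then $a(E_{r+1},M_i)-t\mu(E_{r+1})<1$, so $E_{r+1}$ also lies on $M$. Hence it suffices to prove the conclusion of $(*)$ when all $E_j$ with $j\in J$ lie on $M$.

(d) Let $\sigma$ be the cone spanned by the $v_j$, $j\in J$, and let $Y\to U$ be the pull-back of the affine toric variety of $\sigma$. Since $J$ contains a number, the closed orbit $O$ lies over $P$. Take a vertex $\xi$ of $F_J$, and divide the functions $sh^\ell$ by the monomial with exponent $\ell\xi$. The quotients belong to $\BC(M)$. They have no pole along any divisor of the normal variety $Y$, because every $v_j$, $j\in J$, attains its minimum at $\xi$. Their restrictions to $O$ are given by the terms with exponents in $\ell F_J$, and these restrictions are not all zero. Hence the birational map $\psi:Y\dashrightarrow M$ is a morphism near a general point of $O$, and
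$$\dim\psi(O)\le\dim F_J\le 3-\dim\sigma=\dim O.$$

Every prime divisor of $Y$ either is a divisor of $M_i$ or is one of the $E_j$, $j\in J$. So $\psi$ contracts no divisor. But the exceptional locus of a birational morphism to a smooth variety has pure codimension one. Therefore $\psi$ is a local isomorphism at a general point of $O$. It follows that $\sigma$ is a regular cone and $\dim F_J=3-\dim\sigma$. Finally, the center on $Y$ of each $E_j$, $j\in J$, contains $O$, and is a divisor since $E_j$ lies on $M$. Thus the $v_j$ are exactly the primitive generators of $\sigma$. This proves $(*)$. \qed

\head{\S3. The weights of admissible polyhedra}

Define a number $k_0(a,b)$ for the following types:
$$k_0(1,r-1)=\frac{r(r-1)}2,\qquad k_0(2,3)=11,\qquad k_0(2,5)=16,\qquad k_0(3,4)=17.$$
Note that $k_q$ is the value of $k_0$ for the type of $P_q$.

\no{3.1} \Th {\sl Let $\Pi$ be admissible of type $(a,b)$ and weight $k$.

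{\rm1)} For the types above, $k\ge k_0-1$, and $k\ge k_0$ if $\Pi$ is strongly admissible.

{\rm2)} For every type, $k\ge\min\{r(r-1)/2,\ 15\}$.}

\smallskip
The proof occupies (3.2)--(3.9). By symmetry we assume $a\le b$.

\no{3.2} The following rules come from $(*)$. In (A) and (B), $j$ is one of $1,\dots,r-1$. In (B) and (C), all the labels belong to $I$.

(A) {\sl $F_j$ is a polygon. If $2p_j=p_h+p_i$ and $p_h$ is not proportional to $p_j$, then $2d_j<d_h+d_i$.} Indeed, otherwise $p_h$ would be constant on $F_j$.

(B) {\sl If $F_j$ meets $F_i$, they have at least two lattice points in common.}

(C) {\sl No four of the faces have a common point.}

(D) {\sl Suppose that $2p_{r+1}=p_h+p_i+p_x$ with $0<h<i<r$. Then
$$w:=d_h+d_i+k-2d_{r+1}\ge1.$$
If $w=1$, $d_{r+1}<k$ and $\Pi$ is strongly admissible, then $F_h\cap F_i\ne\emptyset$.}

To see (D), note that the non-negative functions $d_h-p_h$, $d_i-p_i$, $k-p_x$ have sum $w$ on $F_{r+1}$. If $w=0$, then $F_h,F_i,F_x$ meet. This contradicts $(*)$, since the sum of their forms is divisible by $2$. Under the further assumptions $F_{r+1}$ is a polygon, so $k-p_x$ is positive at one of its vertices. The other two functions vanish there.

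\no{3.3} {\it The case $a=1$.}

Here $p_j=(j-1)\alpha-j\gamma$ for $0<j<r$. Use this formula also for $j=0$ and $j=r$. Then $p_0=p_z$ and $p_r=p_x+p_y$, so $d_0=d_1=0$ and $d_r\le k$. By (A), the differences $d_{j+1}-d_j$ are strictly increasing. Hence $k\ge0+1+\dots+(r-1)=k_0$.

\no{3.4} \Lem {\sl Suppose that $a<b$. Then $d_2\ge1$. In the coordinates
$$(\alpha',\beta',\gamma')=(\gamma,\ \beta,\ d_2-\alpha+2\gamma),$$
$\Pi$ is admissible of type $(a,b-a)$ and weight $k-bd_2$. The new forms are $p'_j=p_{\lceil jr/b\rceil}-jd_2$ for $0<j<b$.}

\Prf We have $p_2=\alpha-2\gamma$ and $2p_1=p_z+p_2$, so $d_2\ge1$ by (A). The change of coordinates preserves the lattice. Substitution gives $p'_x=p_x-bd_2$, $p'_y=p_y$, $p'_z=p_1$ and
$$p'_j+jd_2=j\alpha+\lfloor ja/b\rfloor\beta-(j+1+\lfloor ja/b\rfloor)\gamma=p_{\lceil jr/b\rceil}.$$
In particular $p_1'=p_2-d_2$. The numbers $\lceil jr/b\rceil$ are distinct and lie between $2$ and $r-1$. So the new faces are among the old ones, and $(*)$ is inherited. \qed

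\no{3.5} For both of the types $(2,3)$ and $(3,4)$ we have
$$p_2=\alpha-2\gamma,\quad p_3=\alpha+\beta-3\gamma,\quad p_4=2\alpha+\beta-4\gamma,\quad p_6=3\alpha+2\beta-6\gamma.$$

\Lem {\sl For these types, $d_6-d_3\ge5$ and $d_6-d_4\ge4$. If both equalities hold, then $(d_2,d_3,d_4,d_6)=(1,3,4,8)$ or $(2,4,5,9)$, and $F_3\cap F_4=\emptyset$.}

\Prf Apply (A) to $2p_1=p_z+p_2$, $2p_2=p_y+p_4$, $2p_4=p_2+p_6$ and $2p_3=p_z+p_6$. We get
$$0<d_2<d_4-d_2<d_6-d_4,\qquad 2d_3<d_6.$$

Suppose that $d_4-d_2=2$, so that $(d_2,d_4)=(1,3)$. The lattice polygon $F_1$ is contained in $\{\gamma=0,\ 0\le\alpha\le1,\ 0\le\beta\le3-2\alpha\}$, so it meets $F_2$. By (B) it contains $(1,1,0)$, which is on $F_4$. By (B) again it contains $(0,3,0)$. This point is on $F_z,F_1,F_4$, hence not on $F_3$. Thus $d_3\ge4$, which gives $d_6-d_3\ge5$ and $d_6-d_4\ge6$.

Suppose that $d_4-d_2\ge3$. Then $d_6-d_4\ge4$, $d_6\ge8$, and $d_6-d_3>d_6/2\ge4$. If both equalities hold, then $d_4-d_2=3$ and $d_2\le2$, which gives the two quadruples. In either case a lattice point of $F_3\cap F_4$ has the form $(1+\gamma,\ d_3-1+2\gamma,\ \gamma)$, where $\gamma\ge0$ and $p_6=2d_3+1+\gamma\le d_6$. For the second quadruple this forces $\gamma=0$. For the first it forces $\gamma=1$, because $(1,2,0)$ would lie on $F_1,F_2,F_3,F_4$. So $F_3\cap F_4$ is empty by (B). \qed

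\no{3.6} {\it The case $(a,b)=(2,3)$.}

We have $2p_6=p_3+p_4+p_x$. By (D) and (3.5),
$$k=w+(d_6-d_3)+(d_6-d_4)\ge10.$$
If $k=10$, then $w=1$, $d_6\le9$ and $F_3\cap F_4=\emptyset$. By (D), $\Pi$ is not strongly admissible.

\no{3.7} {\it The case $(a,b)=(3,4)$.}

Here $p_8=4\alpha+3\beta-8\gamma$. We have $2p_6=p_4+p_8$, so $d_8-d_6>d_6-d_4$ by (A). Also $2p_8=p_3+p_6+p_x$. By (D) and (3.5),
$$k=w+2(d_8-d_6)+(d_6-d_3)\ge1+10+5=16.$$
Suppose that $k=16$ and $\Pi$ is strongly admissible. Then $w=1$, both equalities hold in (3.5), and $d_8=d_6+5\le14$. By (D), $F_3\cap F_6$ is not empty, so it is a lattice segment. On it we have $(d_4-p_4)+(d_8-p_8)=1$. Since $p_3,p_4,p_6$ are linearly independent, $p_4$ is not constant on the segment. Hence one end point lies on $F_4$, contradicting $F_3\cap F_4=\emptyset$.

\no{3.8} {\it The case $(a,b)=(2,5)$.}

By (3.4) and (3.6), $k\ge10+5d_2\ge15$. Suppose that $k=15$. Then $d_2=1$, and both equalities of (3.5) hold in the new coordinates. Since $p'_3=p_5-3$ and $p'_4=p_6-4$, we obtain
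$$d_5\ge6,\qquad d_6=d_5+2,\qquad F_5\cap F_6=\emptyset.$$
The forms which we need are
$$p_4=2\alpha+\beta-4\gamma,\quad p_5=3\alpha+\beta-5\gamma,\quad p_6=4\alpha+\beta-6\gamma,\quad p_8=5\alpha+2\beta-8\gamma.$$
Some vertex of the polygon $F_5$ is not on $F_4$, and it is not on $F_6$ either. As $2p_5=p_4+p_6$, this gives $2d_5\le d_4+d_6-2$, that is, $d_4\ge d_5$. From $2p_4=p_z+p_8$ we get $d_8\ge2d_4+1$. Now apply (D) to $2p_8=p_4+p_5+p_x$:
$$1\le w=15+d_4+d_5-2d_8\le13+d_5-3d_4\le13-2d_5\le1.$$
Hence $w=1$, $d_4=d_5=6$ and $d_8=13$.

If $\Pi$ is strongly admissible, then $F_4\cap F_5\ne\emptyset$ by (D). Its lattice points have the form $(\gamma,6+2\gamma,\gamma)$, where $\gamma\ge0$ and $p_8=12+\gamma\le13$. By (B) it contains $(0,6,0)$. This point lies on $F_z,F_1,F_4,F_5$, contradicting (C). Thus (3.1;1) is proved.

\no{3.9} {\it The remaining cases.}

The assertion (3.1;2) has been proved for $a=1$ and for the types $(2,3)$ and $(3,4)$. For every other type we have $a<b$ and $b\ge5$. Then (3.4) and induction on $r$ give $k\ge10+b\ge15$. This completes the proof of (3.1).

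\no{3.10} We turn to the existence of polyhedra of weight $k\ge k_0$. As in (2.2), we identify $(\alpha,\beta,\gamma)$ with the exponent of the monomial $x^{k-p_x}y^\beta z^\alpha$.

\smallskip
\Th {\sl Let $(a,b)$ be a type for which $k_0$ is defined, and let $k\ge k_0$. Then $\frac1r(1,a,b)$ has a toric resolution $\pi$, which is an isomorphism outside the origin and whose exceptional divisors are among the $E_j$, and there are integers $d_j\ge0$, such that $G=\sum(jk/r-d_j)E_j$ has the following properties.

{\rm1)} $-G$ is $\pi$-ample.

{\rm2)} $k\pi^*S\ge G$ for every effective divisor $S\sim-K$ defined near the origin.}

\Prf We define $\Pi$ by $p_x\le k$, $p_y\le0$, $p_z\le0$ and the inequalities $p_j\le d_j$ specified below. In each case we list points $(\alpha,\beta,\gamma)$, each with a triple of labels. The following three facts are checked by substitution.

(i) Each point satisfies all the inequalities, with equality exactly for its three labels.

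(ii) The three forms of each triple have determinant $\pm1$.

(iii) Each pair of labels contained in a triple is contained in exactly two triples, except $\{x,y\}$, $\{x,z\}$, $\{y,z\}$, which correspond to unbounded edges.

\noindent The bounded edges of $\Pi$ connect all its vertices. So these facts show that the list contains every vertex, and that the normal fan of $\Pi$ is a regular subdivision of the octant. This defines $\pi$ and proves 1).

\smallskip
(a) Type $(1,r-1)$. Take $d_j=j(j-1)/2$ for $0\le j<r$, where the label $0$ stands for $z$. With $0\le j\le r-2$, the vertices are
$$
\begin{array}{ll}
\{y,j,j+1\}&(d_{j+1},\ 0,\ d_j)\\
\{x,j,j+1\}&(d_{j+1},\ k-rj+d_{j+1},\ d_j)\\
\{x,y,r-1\}&((r-1)k-rd_{r-1},\ 0,\ (r-2)k-(r-1)d_{r-1}).
\end{array}
$$
At the first two points $d_i-p_i=(i-j)(i-j-1)/2$, and $k-rj+d_{j+1}\ge(r-j)(r-j-1)/2>0$. At the last one $p_i=d_{r-1}-(r-1-i)(k-d_{r-1})<d_i$ for $i<r-1$.

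\smallskip
(b) Type $(2,3)$, $k\ge11$. Take $(d_1,d_2,d_3,d_4,d_6)=(0,1,2,4,8)$.
$$
\begin{array}{ll@{\qquad}ll}
\{y,z,1\}&(0,0,0)&\{x,y,2\}&(2k-5,\ 0,\ k-3)\\
\{y,1,2\}&(1,0,0)&\{x,2,4\}&(2k-13,\ 2,\ k-7)\\
\{1,2,3\}&(1,1,0)&\{x,4,6\}&(2k-16,\ 4,\ k-8)\\
\{z,1,3\}&(0,2,0)&\{x,3,6\}&(4,\ 3k-26,\ k-8)\\
\{2,3,4\}&(3,2,1)&\{x,z,3\}&(0,\ 3k-10,\ k-4)\\
\{3,4,6\}&(4,4,2)&&
\end{array}
$$

(c) Type $(3,4)$. Take $(d_1,\dots,d_6,d_8,d_{10})=(0,1,2,4,9,8,13,19)$. Here $p_5=2\alpha+2\beta-5\gamma$ and $p_{10}=5\alpha+4\beta-10\gamma$. For $k\ge18$, the vertices are the six in the left column of (b) and the following.
$$
\begin{array}{ll@{\qquad}ll}
\{3,6,8\}&(4,7,3)&\{x,y,2\}&(2k-7,\ 0,\ k-4)\\
\{3,8,10\}&(3,11,4)&\{x,2,4\}&(2k-19,\ 2,\ k-10)\\
\{3,5,10\}&(1,16,5)&\{x,4,6\}&(2k-24,\ 4,\ k-12)\\
\{z,3,5\}&(0,17,5)&\{x,6,8\}&(2k-28,\ 7,\ k-13)\\
&&\{x,8,10\}&(2k-31,\ 11,\ k-13)\\
&&\{x,5,10\}&(1,\ 5k-69,\ 2k-29)\\
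&&\{x,z,5\}&(0,\ 5k-63,\ 2k-27)
\end{array}
$$
For $k=17$ we omit the inequality $10$, which is then the sum of the inequalities $x$ and $3$. The four vertices with the label $10$ coincide in pairs, and become $\{x,3,8\}$ at $(3,11,4)$ and $\{x,3,5\}$ at $(1,16,5)$. The rest of the list is unchanged.

\smallskip
(d) Type $(2,5)$. Take $(d_1,\dots,d_6,d_8,d_9,d_{12})=(0,1,3,6,5,8,13,14,21)$. Here $p_2=\alpha-2\gamma$, $p_3=2\alpha-3\gamma$, $p_9=6\alpha+2\beta-9\gamma$ and $p_{12}=8\alpha+3\beta-12\gamma$. For $k\ge17$ the vertices are as follows.
$$
\begin{array}{ll@{\quad}ll@{\quad}ll}
\{y,z,1\}&(0,0,0)&\{3,5,6\}&(6,2,3)&\{x,y,3\}&(3k-21,\ 0,\ 2k-15)\\
\{y,1,2\}&(1,0,0)&\{5,6,9\}&(7,4,4)&\{x,3,6\}&(3k-33,\ 2,\ 2k-23)\\
\{1,2,5\}&(1,2,0)&\{5,9,12\}&(6,7,4)&\{x,6,9\}&(3k-38,\ 4,\ 2k-26)\\
\{z,1,5\}&(0,5,0)&\{5,8,12\}&(3,11,3)&\{x,9,12\}&(3k-42,\ 7,\ 2k-28)\\
\{y,2,3\}&(3,0,1)&\{4,5,8\}&(1,12,2)&\{x,8,12\}&(3,\ 4k-53,\ k-13)\\
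\{2,3,5\}&(3,1,1)&\{z,4,5\}&(0,10,1)&\{x,4,8\}&(1,\ 4k-48,\ k-13)\\
&&&&\{x,z,4\}&(0,\ 4k-42,\ k-12)
\end{array}
$$
For $k=16$ we omit the inequality $12$, which is then the sum of the inequalities $x$ and $5$. The four vertices with the label $12$ become $\{x,5,9\}$ at $(6,7,4)$ and $\{x,5,8\}$ at $(3,11,3)$.

\smallskip
(e) It remains to prove 2). Take $s$ with $0<s<r$ and $sa\equiv1$ modulo $r$. Thus $s=1,3,5,4$ in (a), (b), (c), (d) respectively. The vertices on the three unbounded edges show that $\Pi$ contains the exponents of $x^k$, $y^{sk}$ and $z^{(r-s)k}$. Every monomial of character $1$ is divisible by $x$, $y^s$ or $z^{r-s}$, so the exponent of its $k$-th power lies in $\Pi$. The equation of $S$ on the cover is a series in such monomials. Hence $k\operatorname{ord}_{E_j}S\ge\min_\Pi\langle v_j,\cdot\rangle=jk/r-d_j$. \qed

\head{\S4. The singularities of adjoint reductions}

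We return to the situation of (1.4).

\no{4.1} \Th {\sl Let $P\in M_i$ be a point of a type for which $k_0$ is defined. Let $k^*$ be the least integer $\ge k_0$ such that $L_i\sim-k^*K_i$ near $P$. Then $t\le1/k^*$.}

\Prf Take the polyhedron of (2.2). Its weight $k$ is congruent to $k^*$ modulo $r$. If $k\ge k_0$, then $tk^*\le tk\le1$. Otherwise, by (3.1;1), $k=k_0-1$ and the polyhedron is not strongly admissible. Then $k^*=k+r$, and $t(k+r)\le1$ by (2.2). \qed

\no{4.2} \Lem {\sl Let $r$ be the greatest index of a point on any of $M_0,\dots,M_n$. If $r\ge3$, then one of these threefolds has a quotient point of index $r$.}

\Prf Let $M_{i+1}$ be the first threefold having a point $P$ of index $r$. All indices on $M_i$ are less than $r$, so every exceptional divisor over $M_i$ has discrepancy greater than $1/r$. Discrepancies do not decrease in the program. Hence any divisor $E$ over $P$ with discrepancy $1/r$ is a divisor of $M_i$. In that case $f:M_i\to M_{i+1}$ is the contraction of $E$, and $M_i=\operatorname{Proj}\bigoplus_{l\ge0}f_*\SO(-lE)$.

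Suppose that $P$ is not a quotient point. In each case of (1.1) we give $x,y,z,u$ positive integral weights $\mathbf w$, congruent to their characters, with the following properties.

(i) $z$ has weight $1$.

(ii) The initial form $\varphi_0$ of $\varphi$ is irreducible of weight $|\mathbf w|-r-1$, where $|\mathbf w|$ is the sum of the weights.

(iii) Some variable has weight $r'\ge r$, and no power of it is a term of $\varphi_0$.

\noindent The weights are those used by Kawamata [{\bf K2}] and Hayakawa [{\bf H}].

In case 1), let $er$ be the order of $g$ when $z,u$ have weights $1,r$. Take $\mathbf w=(a,er-a,1,r)$. Then $\varphi_0=xy+g_0$, where $g_0\ne0$ is the initial form of $g$. In (iii) we use $y$ if $e\ge2$. If $e=1$ we use $u$, noting that $\varphi$ has no linear term.

In case 2), we may assume that $y$ divides $c$. Take $\mathbf w=(2,4,1,3)$. Then $\varphi_0=u^2+x^3+\lambda yz^2+\lambda'xz^4+\lambda''z^6$ for some constants, and we use $y$.

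In case 3), let $2e$ be the order of $g$ when $z,u$ have weights $1,2$. Then $e$ is odd. Exchanging $x$ and $y$ if necessary, we let $x$ have character $e$. If $g_0$ is not a square, then $e\ge3$. Take $\mathbf w=(e,e+2,1,2)$, so that $\varphi_0=x^2+g_0$, and use $y$. If $g_0=-h^2$, substitute $x+h$ for $x$. Then $\varphi=x^2+2xh+y^2+g'(z,u)$, where $g'$ has order $\ge2e+4$. Take $\mathbf w=(e+4,e+2,1,2)$. Then $\varphi_0$ is the sum of $y^2+2xh$ and a form in $z,u$, so it is irreducible, and we use $x$.

By (i) and (ii), the blow-up with weights $\frac1r\mathbf w$ has the prime exceptional divisor $E=\{\varphi_0=0\}\subset\BP(\mathbf w)$, of discrepancy $1/r$. Since $\BC[x,y,z,u]/(\varphi_0)$ is a domain, the weight filtration is the filtration by the valuation $E$. So this blow-up is $M_i$ over a neighborhood of $P$.

By (iii), $E$ contains the coordinate point of weight $r'$. There $M_i$ is the quotient of a hypersurface germ by a cyclic group of order $r'$ fixing the origin. The germ is regular in codimension one, hence normal. The action is free off the exceptional divisor and, by (i), wherever $z\ne0$. Thus it is free in codimension one, and $r'$ divides the index of this point by (1.1). This contradicts the choice of $i$. \qed

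\no{4.3} \Th {\sl If $t>\frac13,\ \frac16,\ \frac1{10},\ \frac1{15}$, then every point of every $M_i$ has index at most $2,\ 3,\ 4,\ 5$ respectively.}

\Prf Let $r\ge3$ be the greatest index. By (4.2), (2.2) and (3.1;2), we have $1/t\ge\min\{r(r-1)/2,\,15\}$. \qed

\head{\S5. The values of Kodaira energy}

\no{5.1} If $q\le4$, then $-q/m$ is the Kodaira energy of $(\BP^3,\SO(4m/q))$ for $q\ne3$, and of a smooth hyperquadric with $\SO(m)$ for $q=3$. By (1.3) and (1.4), any other numerator appears in the table of the Introduction. So let $q$ be in that table, and let $m$ be prime to $q$. Let $k$ be the integer such that
$$k_q\le k<k_q+r_q,\qquad qk\equiv m\pmod{r_q}.$$
The condition in the Theorem is equivalent to $m\ge qk$. We prove that it is necessary in (5.3), and that it is sufficient in (5.4).

\no{5.2} \Lem {\sl Suppose that $t=q/m$ with $5\le q\le8$, and that all indices on $X=M_n$ are at most $r_q$. Then $X$ has a point of the same type as $P_q$. Moreover $-K_n\sim qA$ and $L_n\sim mA$ for a Weil divisor $A$.}

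\Prf Let $A=uL_n-vK_n$ be as in (1.4). The class $T=qL_n+mK_n$ is numerically trivial, hence of some finite order $e$. We have $K_n+qA=uT$ and $L_n-mA=vT$. Let $X'\to X$ be the cyclic cover of degree $e$ defined by $T$. It is \'etale over the smooth locus. So $X'$ is a terminal Fano threefold, and $-K_{X'}\sim qA'$ for the pull-back $A'$ of $A$. The indices on $X'$ are at most $r_q$, and they are prime to $q$ by (1.1). Thus, locally, $-A'\sim K_{X'}$ if $q=5,6,7$, and $-A'\sim2K_{X'}$ if $q=8$.

By the Kawamata--Viehweg vanishing theorem, $\chi(\SO_{X'})=1$ and $\chi(-jA')=0$ for $0<j<q$. Put
$$\Delta_s=\sum_{j=0}^4(-1)^j\binom4j\chi(-(s+j)A').$$
Then $\Delta_0=1$, and $\Delta_1=0$ if $q\ge6$. The polynomial part in (1.2) does not contribute to $\Delta_s$. Let $n_{ab}$ be the number of points of type $(a,b)$ in the basket of $X'$. The values listed in (1.2) give
$$
\begin{array}{lll}
q=5:&\Delta_0=n_{11};&\\
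q=6:&\Delta_0=n_{23};&\\
q=7:&\Delta_0=n_{11},&\Delta_1=n_{12}-n_{11};\\
q=8:&\Delta_0=-n_{12}+3n_{14}+n_{23},&\Delta_1=n_{12}-2n_{14}-n_{23}.
\end{array}
$$
Hence $n_{11}=1$, $n_{23}=1$, $n_{12}=1$, $n_{14}=1$ in the four cases respectively. So $X'$ has exactly one point of the type of $P_q$. It is fixed by the Galois group, and its image in $X$ has index $er_q$ by (1.1). Therefore $e=1$. \qed

\no{5.3} {\it Necessity.} Suppose that $\ke(M,L)=-q/m$ and $m<qk$. Then
$$t>\frac1k\ge\frac1{k_q+r_q-1}.$$
The last number is $\frac12$ for $q=5$, $\frac15$ for $q=7$, $\frac1{14}$ for $q=8$, and $\frac1{15}$ for $q=6,9,11,13$. In all these cases (4.3) shows that the indices on $M_n$ are at most $r_q$.

Now apply (5.2) if $q\le8$, and (1.3) if $q\ge9$. (For $q=17,19$ no bound on the indices is needed.) We find a point $P\in M_n$ of the type of $P_q$, and a Weil divisor $A$ with $-K_n\sim qA$ and $L_n\sim mA$. Since $m\equiv qk$ modulo $r_q$, we have $L_n\sim-kK_n$ near $P$. Thus $k$ is the number $k^*$ of (4.1), and $t\le1/k$. This is a contradiction.

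\no{5.4} {\it Sufficiency.} Suppose that $m\ge qk$. Then $m>qk$, since $m$ is prime to $q$. Let $X=X_q$, and let $A$ be a Weil divisor in the class $\SO(1)$.

(a) The base locus of $|-K_X|$ is finite. Indeed, for the six weighted projective spaces, $q$ is a non-negative integral combination of any two of the weights. So no coordinate line is in the base locus. For $q=6,8,9$ respectively, the following monomials have only finitely many common zeros on $X$:
$$x_1^6,\ x_1'^{\,6},\ x_2^3,\ x_3^2;\qquad x_1^8,\ x_2^4,\ x_3x_5,\ x_3'x_5;\qquad x_1^9,\ x_3^3,\ x_4x_5,\ x_2^2x_5.$$

(b) Let $P$ be a singular point of $X$, of index $r_P$. Let $k_P$ be the least integer, not less than the number $k_0$ of its type, such that $qk_P\equiv m$ modulo $r_P$. For $P=P_q$ we have $k_P=k$. For the types $(1,1)$, $(1,2)$, $(1,3)$, $(1,4)$, $(2,3)$ we have $k_P\le2,5,9,14,15$ respectively. The table in (1.3) then shows that $k_P\le k_q\le k$ for every $P\ne P_q$.

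Apply (3.10) at each $P$ with the number $k_P$, and pull back the resolutions as in (2.2;a). We obtain a projective resolution $\pi:M\to X$. Let $G$ be the sum of the corresponding exceptional $\BQ$-divisors, and put
$$L=m\pi^*A-G.$$
Near $P$ we have $mA\sim-k_PK_X\sim k_PE_x$. So the coefficient of $E_j$ in $m\pi^*A$ is congruent to $jk_P/r_P$ modulo $\BZ$. Hence $L$ is an integral divisor.

(c) Put $L^\circ=-k\pi^*K_X-G$. It is $\pi$-ample. If $C$ is a curve not contracted by $\pi$, then by (a) there is $S\in|-K_X|$ not containing $\pi(C)$. By (3.10;2), $k\pi^*S-G$ is effective, and its support does not contain $C$. So $L^\circ C\ge0$. Thus $L^\circ$ is nef and $\pi$-ample, which implies that $L\equiv L^\circ+(m-qk)\pi^*A$ is ample.

(d) For $t=q/m$, the divisor $K+tL$ is $\BQ$-linearly equivalent to a $\pi$-exceptional divisor. Its coefficient along a divisor $E_j$ over $P$ is $(1-tk_P)j/r_P+td_j\ge0$. For $s<t$, the direct image of $K+sL$ on $X$ is anti-ample. Hence $\ke(M,L)=-q/m$. This completes the proof of the Theorem. \qed

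\no{5.5} {\it The toric case.} For $q=5,7,11,13,17,19$, the construction (5.4) with the usual toric coordinates gives a toric $M$. The values with $q\le4$ are attained on $\BP^3$, or on $\BP^2\times\BP^1$ with $\SO(m,m)$. Conversely, if $M$ is toric, so is $M_n$. The toric $\BQ$-Fano threefolds are $\BP^3$, a quotient of $\BP^3$ by a group of order $5$, and the six weighted projective spaces in (1.3) (see [{\bf P1}; Prop.\ 1.3]). The first two have Fano index $4$. So the numerators $6,8,9$ do not occur for toric $M$. Recall that $-\ke(M,L)$ is the $\BQ$-codegree of the polytope of $(M,L)$ (see [{\bf DHNP}]).

\no{5.6} {\it The structure of the reduction.} In (1.4), let $i$ be the first index with $t_i=t$. By the base point free theorem, $K_i+sL_i$ is semiample for $s=t$ and for rational $s>t$ close to $t$. For the latter $s$ it is big, and defines a birational contraction $M_i\to V$. We call $V$, with the transform $L_V$ of $L$, the {\it reduction} of $(M,L)$.

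Since $s$ can vary, $K_iC=L_iC=0$ for every contracted curve $C$. On the other hand, $L_i$ is positive on every curve meeting the open set where $M_i\dashrightarrow M$ is an isomorphism. So the contraction is small and crepant. By the relative base point free theorem, Cartier divisors which are numerically trivial over $V$ descend to $V$. Thus $V$ is terminal and $L_V$ is $\BQ$-Cartier. If $t>1/3$, then $2K_V$ is Cartier by (4.3).

The divisor $K_V+tL_V$ defines a fibration of $V$, for which $L_V$ is relatively ample. The dimension of its base is the adjoint Kodaira dimension $\ak=\kappa(K+tL)\le2$ of [{\bf F1}].

If $\ak>0$, a general fiber $F$ is smooth, and $-mK_F\equiv qL_F$. So $F\simeq\BP^1$ and $q\le2$ if $\ak=2$. If $\ak=1$, then $F$ is a Del Pezzo surface and $q\le3$. It is $\BP^2$ for $q=3$ and $\BP^1\times\BP^1$ for $q=2$.

Suppose that $\ak=0$ and $t>1/3$. Then $V$ is Fano. As in (1.4), $-K_V\equiv qA$ and $L_V\equiv mA$ for a $\BQ$-Cartier Weil divisor $A$, and $2A$ is Cartier by (1.1).

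If $V$ is Gorenstein, then $A$ is Cartier. For $q\ge3$, $V$ is a hyperquadric $(q=3)$ or $\BP^3$ $(q=4)$, by [{\bf F3}]. For $q=2$, $(V,A)$ is a Del Pezzo threefold.

If $V$ is not Gorenstein and $q\ge3$, we use the case of Gorenstein index two in Sano's theorem [{\bf Sa}]. It says that such a terminal Fano threefold, with $-2K$ divisible by $q\ge3$ in the Picard group, is either $\BP(1,1,1,2)$, with $q=5$, or one of the weighted hypersurfaces
$$V_3\subset\BP(1,1,1,1,2),\qquad V_4\subset\BP(1,1,1,2,2),\qquad V_6\subset\BP(1,1,2,2,3),$$
with $q=3$. If $V$ is not Gorenstein and $q=2$, then $K_V+2A$ is a class of order two. It defines a double cover $V'$, \'etale outside a finite set, on which $-K_{V'}$ is the pull-back of the Cartier divisor $2A$. Hence the pull-back of $A$ is Cartier by (1.1), and $V'$ is a Del Pezzo threefold.

\smallskip
{\it Remark.} Every terminal Fano threefold $X$ is the reduction of some $(M,L)$. Indeed, take a resolution $\pi:M\to X$ with an exceptional divisor $E$ such that $-E$ is $\pi$-ample, and put $L=-l\pi^*K_X-E$ for a large and divisible $l$.

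\no{5.$\infty$} {\it Summary.} The negative Kodaira energies of smooth polarized threefolds are exactly the numbers $-q/m$ in the Theorem of the Introduction. The $\BQ$-codegrees of smooth lattice $3$-polytopes are exactly those $q/m$ among them with $q\ne6,8,9$.

If $q\ge5$, then $M_n$ is a $\BQ$-Fano threefold of Fano index $q$. It is $X_q$ if $q=17$ or $19$, and also if $q=9,11,13$ and $\ke<-1/15$.

For $\ke\le-1/2$ the reductions are described in [{\bf F1}; (3.12), (3.$\infty$)]. In the range $-1/2<\ke<-1/3$ there are exactly nine values, and the reduction is of one of the following types.

\medskip\noindent
$\ke=-\frac5{11},-\frac5{12},-\frac5{13},-\frac5{14}$; $\ak=0$. $(V,L_V)\simeq(\BP(1,1,1,2),\SO(m))$.

\medskip\noindent
$\ke=-\frac49,-\frac4{11}$; $\ak=0$. $(V,L_V)\simeq(\BP^3,\SO(m))$.

\medskip\noindent
$\ke=-\frac37,-\frac38$; $\ak=0$. $V$ is a hyperquadric or one of $V_3,V_4,V_6$, and $L_V\equiv\SO(m)$.

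\qquad $\ak=1$. $V$ is fibered over a curve with general fiber $(\BP^2,\SO(m))$.

\medskip\noindent
$\ke=-\frac25$; $\ak=0$. $V$ is a Del Pezzo threefold, or its quotient by an involution with isolated fixed points.

\qquad $\ak=1$. $V$ is fibered over a curve with general fiber $(\BP^1\times\BP^1,\SO(5,5))$.

\qquad $\ak=2$. $V$ is fibered over a surface with general fiber $(\BP^1,\SO(5))$.

\end{document}
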